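\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dD}{d_{\Delta}}
\newcommand{\dM}{d_{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mdnm}{\mathcal{M}_d^{n,m}}
\newcommand{\Rk}{\operatorname{Rk}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Euclidean Distortion of Persistence Modules of Bounded Presentation}
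\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $d$-parameter persistence modules with at most $n$ generators and $m$ relations embed bi-Lipschitzly into Hilbert space under the interleaving distance, over every field.
For $d\ge2$ the least distortion lies between constant multiples of $\sqrt{n(m+1)}$ and $d^2(n+m)$.
For fixed $d$ and presentations of total size at most $N$, it is therefore of order exactly $N$.
A coarse embedding was known, from the theorem of Majhi, Mitra and Virk that these spaces have Assouad--Nagata dimension $d(n+m)$.
We also strengthen that theorem in two directions.
The control constant of the covers can be taken linear in the dimension, which is optimal up to a logarithm.
The dimension formula holds for the matching, erosion and landscape distances in any number of parameters, and each of these admits a bi-Lipschitz embedding into Hilbert space as well.
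\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Euclidean distortion $c_2(X)$ of a metric space is the least multiplicative error with which its distances can be reproduced in a Hilbert space.
For persistence diagrams with boundedly many points, Mitra and Virk obtained a coarse embedding~\cite{MV}, and Bate and Garc\'ia Pulido then proved that the distortion is finite~\cite{BG}.
This paper treats multiparameter persistence modules, which have no diagrams, and finds the order of their distortion in terms of the size of a presentation.

Let $\Mdnm$ be the set of $d$-parameter modules with at most $n$ generators and $m$ relations, and let $\di$ be the interleaving distance.
Majhi, Mitra and Virk~\cite{MMV} proved that $(\Mdnm,\di)$ has asymptotic dimension and Assouad--Nagata dimension $d(n+m)$, and that the same holds under the matching distance when $d=2$.
They deduced a coarse embedding into Hilbert space; their companion paper~\cite{MMV2} builds coarse embeddings with nearly linear lower bounds from covers.
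Finite Assouad--Nagata dimension also yields embeddings of snowflakes into products of trees~\cite{LS}.
It does not yield a bi-Lipschitz embedding into Hilbert space, as the infinite binary tree shows~\cite{Bourgain}.
The construction of~\cite{BG} works with tuples of points, and so does not apply to modules, which vary in continuous families even when all grades are fixed~\cite[\S3]{MMV}.

\subsection*{Results}
Throughout, $n\ge1$, $m\ge0$, $d\ge2$, the field is arbitrary, and $K=d(n+m)$.
Embeddings are required to control all finite distances.

\begin{theorem*}[Theorems~\ref{thm:lower} and~\ref{thm:embedding}]
There is an absolute constant $C$ such that
\[
  \tfrac1{400}\sqrt{n(m+1)}\ \le\ c_2(\Mdnm,\di)\ \le\ C\,d^2(n+m).
\]
In particular, for fixed $d$, the modules with at most $N$ generators and relations in total have Euclidean distortion $\Theta(N)$.
\end{theorem*}

For the upper bound we restrict a module to a random grid that avoids its persistent features, and record the isomorphism type of the restriction.
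A given module needs such a record at only $O(K)$ scales.
At the other scales its grade coordinates serve as a linear chart.
The lower bound realizes flag varieties inside $\Mdnm$ and uses a spectral gap for the unitriangular group; the $\ell^\infty$-cubes of~\cite{MMV} give only $\sqrt K$.
The two bounds have the same order when $d$ is fixed and $n$ and $m$ are comparable.
We do not determine the order when one of $n,m$ is much larger than the other.

Grids also give a short proof of the dimension theorem, with a linear constant in place of the exponential one produced by the induction in~\cite{MMV}.

\begin{theorem*}[Theorem~\ref{thm:control}]
For every $r>0$, the space $(\Mdnm,\di)$ is covered by $K+1$ families of sets of diameter at most $2(K+1)r$, each family $r$-disjoint.
The factor $2(K+1)$ cannot be replaced by one smaller than $1/((K+1)^{1/K}-1)\sim K/\log K$.
\end{theorem*}

Finally we pass to distances that depend only on the rank invariant.

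\begin{theorem*}[Theorem~\ref{thm:matching}]
For every $d\ge2$, under the matching, erosion or landscape distance, the metric quotient of $\Mdnm$ has asymptotic dimension and Assouad--Nagata dimension $d(n+m)$, and it embeds bi-Lipschitzly into Hilbert space.
\end{theorem*}

\noindent The dimension formula for the matching distance with $d=2$ is~\cite[Thm.~9.5]{MMV}.
We deduce the general statement from the first two theorems by dividing the space of rank invariants into finitely many pieces, on each of which the distance is equivalent to $\di$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects definitions and quoted results.
Section~\ref{sec:grids} proves three rigidity lemmas and the linear control.
The lower bound on the distortion is in Section~\ref{sec:lower} and the embedding in Section~\ref{sec:embedding}.
Section~\ref{sec:matching} treats the matching distance, and Section~\ref{sec:disc} lists what remains open.

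\section{Preliminaries}\label{sec:prelim}

We fix a field $k$ and order $\R^d$ coordinatewise.
The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\one=\sum_ie_i$.
The notation $A\lesssim B$ means $A\le CB$ for an absolute constant $C$.

\subsection{Modules and coordinates}
A \emph{module} $M$ is a functor from $\R^d$ to $k$-vector spaces, with structure maps $M(p\le q)$ of rank $\Rk M(p,q)$.
A finite \emph{presentation} consists of generators and relations, each with a grade in $\R^d$, where a relation is a linear combination of generators whose grades lie below its own.
The presented module at $p$ is the span of the generators of grade $\le p$ modulo the relations of grade $\le p$.
We write $\mathcal P$ for the set of isomorphism classes of finitely presented modules, and $\Mdnm\subseteq\mathcal P$ for those that have a presentation with at most $n$ generators and $m$ relations.

For $M\in\mathcal P$, call $x\in\R$ an \emph{$i$-th coordinate} of $M$ if there is $p$ with $p_i=x$ such that $M(p-\delta e_i\le p)$ is not invertible for small $\delta>0$.
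We call $p$ a \emph{witness} for $x$, and write $X_i(M)$ for the set of $i$-th coordinates.
Each of them is the $i$-th coordinate of a grade in any presentation, so $\sum_i|X_i(M)|\le K$ on $\Mdnm$.
Factoring a structure map into steps along the axes shows that
\begin{equation}\label{eq:const}
  M(p\le q)\text{ is invertible if }(p_i,q_i]\cap X_i(M)=\emptyset\text{ for all }i.
\end{equation}
In particular $M(p)=0$ if some $X_i(M)$ has no element $\le p_i$.
So $M$ is determined by its restriction to the grid $\Gamma(M)=\prod_iX_i(M)$, and witnesses can be chosen in $\Gamma(M)$.
A \emph{gap} of a finite subset of $\R$ is the interval between two consecutive elements.
The module $M$ is \emph{$R$-separated} if all gaps of all $X_i(M)$ have length at least $R$.

\subsection{Distances}
An \emph{$\eps$-interleaving} of $M$ and $N$ consists of natural maps $f_p\colon M(p)\to N(p+\eps\one)$ and $g_p\colon N(p)\to M(p+\eps\one)$ whose two composites are structure maps.
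The infimum of such $\eps$ is $\di(M,N)\in[0,\infty]$; see~\cite{Lesnick}.
We use two standard sources of $\delta$-interleavings.
If two presentations have the same matrix and corresponding grades are within $\delta$ in $\ell^\infty$, send each generator to its counterpart~\cite[Lemma~2.1]{MMV}.
If $\pi\colon\R^d\to\R^d$ preserves the order and moves points by at most $\delta$ in $\ell^\infty$, the structure maps interleave $M$ and $M\circ\pi$.

For $h=h_1\times\dots\times h_d$ with $h_i\colon\R\to\R$ nondecreasing, define $h_*M$ by applying $h$ to all grades in a presentation of $M$.
This operation preserves $\Mdnm$ and is compatible with composition.

\begin{lemma}[Moving coordinates]\label{lem:moving}
The module $h_*M$ depends only on $M$ and the restrictions of the $h_i$ to $X_i(M)$.
It satisfies $X_i(h_*M)\subseteq h_i(X_i(M))$ and
\[
  \di(M,h_*M)\le\max_i\max_{x\in X_i(M)}|h_i(x)-x|.
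\]
If every $h_i$ is injective on $X_i(M)$, the inclusions are equalities, and $h$ identifies the restrictions of $M$ and $h_*M$ to their grids.
\end{lemma}

\begin{proof}
By the definition and~\eqref{eq:const}, $h_*M(p)\cong M(q)$ naturally in $p$, where $q_i=\max\{x\in X_i(M):h_i(x)\le p_i\}$; the value is $0$ if one of these sets is empty.
This gives every claim except the estimate.
For the estimate we may take $h_i$ affine on the gaps of $X_i(M)$ and a translation on the two remaining rays.
Then no grade moves by more than the stated maximum.
\end{proof}

\noindent Moving all coordinates to $0$ shows that two modules in $\mathcal P$ are at finite distance if they have the same \emph{eventual dimension}, the dimension beyond all grades.

An $\eps$-interleaving of $M$ and $N$ gives, for $p\le q$,
\begin{equation}\label{eq:rank}
  \Rk M(p-\eps\one,q+\eps\one)\le\Rk N(p,q),\qquad \Rk N(p-\eps\one,q+\eps\one)\le\Rk M(p,q).
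\end{equation}
The \emph{erosion distance}~\cite{Patel,Puuska} is the infimum of the $\eps$ for which~\eqref{eq:rank} holds for all $p\le q$.
Requiring~\eqref{eq:rank} only for $q-p\in\R_{\ge0}\one$ defines the \emph{landscape distance} $\dD$, the uniform distance between the landscapes of~\cite{Vipond}.
The \emph{matching distance} $\dM$ is the supremum of the bottleneck distances between the barcodes of $M$ and $N$ along the lines $t\mapsto b+tv$ with $\min_iv_i=1$~\cite{Cerri}.
One has $\dM\le\di$~\cite{Landi}.
Also $\dD\le\dM$: on a line with $v=\one$, a matching of cost less than $\eps$ pairs each bar containing $[s-\eps,t+\eps]$ with a bar containing $[s,t]$.

We call an extended pseudometric $\rho$ on $\Mdnm$ a \emph{rank distance} if $\dD\le\rho\le\di$ and $\rho(M,N)=0$ whenever $\Rk M=\Rk N$.
The three distances above are examples.

\subsection{Dimension and distortion}
A family of sets is \emph{$r$-disjoint} if distinct members are at distance at least $r$.
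A space has \emph{asymptotic dimension} at most $K$ if, for each $r>0$, it is covered by $K+1$ families that are $r$-disjoint and have bounded diameters.
If the diameters can always be taken at most $cr$, it has \emph{Assouad--Nagata dimension} at most $K$, with \emph{control} $c$.
The \emph{Euclidean distortion} $c_2(X)$ is the infimum of the $D$ for which some map $\Phi$ into a real Hilbert space, not necessarily separable, satisfies
\[
  d(x,y)\le\norm{\Phi(x)-\Phi(y)}\le D\,d(x,y)\qquad\text{whenever }d(x,y)<\infty .
\]
We quote three facts.
\begin{enumerate}
\item[(U1)] The Assouad--Nagata dimension of a metric space $A\cup B$ is the larger of those of $A$ and $B$~\cite[\S2]{LS}.
\item[(U2)] $c_2(A\cup B)\le7c_2(A)c_2(B)+2c_2(A)+2c_2(B)$~\cite[Thm.~1.1]{MM}.
\item[(L)] Given $D$, a sufficiently large cube $([0,L]^K,\ell^\infty)$ has no cover by $K$ families that are $3$-disjoint and consist of sets of diameter at most $D$. This follows from Lebesgue's covering theorem; see the proof of~\cite[Lemma~2.3]{MMV}.
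\end{enumerate}
A Lipschitz map $f$ from a box in $\R^j$ to a Hilbert space is differentiable almost everywhere, by Rademacher's theorem.
If $f$ is $D$-Lipschitz for $\ell^\infty$, then averaging $\norm{\sum_a\pm\partial_af}^2\le D^2$ over the signs gives
\begin{equation}\label{eq:energy}
  \sum_a\norm{\partial_af}^2\le D^2\qquad\text{almost everywhere.}
\end{equation}

\section{Grids and linear control}\label{sec:grids}

The first two lemmas refine~\cite[Lemmas~5.1 and~5.2]{MMV}, and follow their proofs.
We need the first on sets unrelated to the grades, and the second with the sharp constant.
All modules in the statements are finitely presented.

\begin{lemma}[Clear points]\label{lem:clear}
Let $M$ and $N$ be $\eps$-interleaved, and let $P\subseteq\R^d$.
If $(p_i,p_i+2\eps]$ misses $X_i(M)\cup X_i(N)$ for all $p\in P$ and all $i$, then $M|_P\cong N|_P$.
\end{lemma}

\begin{proof}
By~\eqref{eq:const} the maps $N(p\le p+\eps\one)^{-1}f_p\colon M(p)\to N(p)$ are defined, and they are natural in $p\in P$.
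They are injective, because $g_{p+\eps\one}f_p$ is invertible.
By symmetry $\dim M(p)=\dim N(p)$, so they are isomorphisms.
\end{proof}

\begin{lemma}[Pinning]\label{lem:pin}
Let $M$ be $R$-separated and $\eps$-interleaved with $N$, where $2\eps<R$.
Then each $x\in X_i(M)$ is within $\eps$ of $X_i(N)$.
\end{lemma}

\begin{proof}
Suppose not, and choose $\delta>0$ such that $2\eps+\delta<R$ and $[x-\eps-\delta,x+\eps]$ misses $X_i(N)$.
Take a witness $p\in\Gamma(M)$ for $x$, and put $q=p-(2\eps+\delta)e_i$.
Then $M(q\le p)$ is not invertible.
In the commutative diagram
\[
\begin{array}{ccccc}
M(q)&\longrightarrow&N(q+\eps\one)&\longrightarrow&M(q+2\eps\one)\\
\downarrow&&\downarrow&&\downarrow\\
M(p)&\longrightarrow&N(p+\eps\one)&\longrightarrow&M(p+2\eps\one)
\end{array}
\]
both horizontal composites and the middle vertical map are invertible, by~\eqref{eq:const}.
Hence the left vertical map is injective and the right one is surjective.
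The horizontal composites identify these two maps, so $M(q\le p)$ is invertible, a contradiction.
\end{proof}

\begin{lemma}[Separated modules]\label{lem:separated}
If $M$ and $N$ are $R$-separated and $\di(M,N)<R/4$, there are increasing bijections $h_i\colon X_i(M)\to X_i(N)$, and $\di(M,N)=\max_{i,x}|h_i(x)-x|$.
\end{lemma}

\begin{proof}
Let $\di(M,N)<\eps<R/4$.
By Lemma~\ref{lem:pin} in both directions, the nearest-point maps are increasing bijections that move points by at most $\eps$.
So the maximum is at most $\di(M,N)$.
The modules $h_*M$ and $N$ have the same grid and are $2\eps$-interleaved, so they are isomorphic by Lemma~\ref{lem:clear} with $P=\Gamma(N)$.
Lemma~\ref{lem:moving} gives the reverse inequality.
\end{proof}

The next lemma is a form of~\cite[Prop.~4.3]{MMV}.

\begin{lemma}[Cubes]\label{lem:cubes}
For every $L>0$ there is a $10L$-separated $V\in\Mdnm$ with $K$ coordinates.
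Increasing each coordinate of $V$ independently by an amount in $[0,L]$ gives an isometric copy of $([0,L]^K,\ell^\infty)$ in $(\Mdnm,\di)$.
\end{lemma}

\begin{proof}
Take $n$ generators, and impose $m$ relations that each kill the first generator, at pairwise incomparable grades exceeding its grade in every coordinate.
As $d\ge2$, the $n+m$ grades can be chosen pairwise $10L$ apart in every coordinate.
At each grade, and in each direction, some summand changes dimension, so $|X_i(V)|=n+m$.
The moved modules are $9L$-separated and within $L$ of each other, and Lemma~\ref{lem:separated} applies.
\end{proof}

\begin{theorem}[Linear control]\label{thm:control}
The space $(\Mdnm,\di)$ has Assouad--Nagata dimension $K$, with control $2(K+1)$.
Every control $c$ for covers by $K+1$ families satisfies $(1+1/c)^K\le K+1$.
\end{theorem}

\begin{proof}
Given $r>0$, put $T_j=2rj+2r(K+1)\Z$ for $j=0,\dots,K$.
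The $K+1$ sets $T_j+(0,2r]$ partition $\R$.
A module in $\Mdnm$ has at most $K$ coordinates, so one of these sets contains none of them.
For each $j$, take the modules with no coordinate in $T_j+(0,2r]$, and group them by the isomorphism type of their restriction to $T_j^d$.
This defines $K+1$ families covering $\Mdnm$, and each is $r$-disjoint by Lemma~\ref{lem:clear}.
Let $\pi$ round each coordinate to the nearest point of $T_j$, upwards in case of a tie.
Two modules in one member of the $j$-th family have $M\circ\pi\cong N\circ\pi$, and $\pi$ moves points by at most $(K+1)r$.
So $\di(M,N)\le2(K+1)r$.
The dimension is at least $K$ by Lemma~\ref{lem:cubes} and (L).

Now let $c$ be a control.
Restrict a cover with $r=1$ to a cube $[0,L]^K$ and replace its members by their closures.
Each nonempty member $U$ has volume $|U|\le c^K$, so the Brunn--Minkowski inequality gives
\[
  |U+(0,1)^K|\ge(|U|^{1/K}+1)^K\ge(1+1/c)^K|U|.
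\]
Within one family the sets $U+(0,1)^K$ are disjoint subsets of $[0,L+1]^K$.
Hence $(1+1/c)^KL^K\le(K+1)(L+1)^K$, and we let $L\to\infty$.
\end{proof}

\noindent Diagonally shifted grids are the usual device for covering $\R^K$, and the volume argument is known from the study of rounding schemes~\cite{VW}.

\section{Flags and the lower bound}\label{sec:lower}

Two consecutive vectors in a basis adapted to a flag can be mixed at no cost once their grades have crossed.
We show that these local moves force a Lipschitz map into Hilbert space to contract some pair of distant flags.
Deducing distortion from a spectral gap is the method of Linial, London and Rabinovich~\cite{LLR}.

Fix a field extension $k'\supseteq k$ of degree $b\le3$ with $|k'|\ge8$, and integers $\ell\ge4$ and $r\ge1$.
Let $W=(k')^\ell$, with standard basis $a_1,\dots,a_\ell$.
We regard $W$ as a $k$-vector space of dimension $\varrho=b\ell$, and put $\Lambda=4\ell$.

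A \emph{graded family} is a finite spanning family of vectors $v\in W$, each with a grade $\gamma_v\ge\Lambda\one$.
Put $\mathcal R(x)=\operatorname{span}_k\{v:\gamma_v\le x\}$.
The family defines two modules, with transposed presentation matrices.
The module $M$ has a basis of $W$ as generators at grade $0$, and each $v$ is a relation at grade $\gamma_v$.
The module $M^\dagger$ has a generator $[v]$ at grade $-\gamma_v$ for each $v$, and the relations $\sum_v\xi(v)[v]$ at grade $0$, for $\xi$ in a basis of the dual $W^*$.

\begin{lemma}[Interleaved families]\label{lem:families}
Consider two graded families of the same size, and let $2\eps<\Lambda$.
If $M$ and $M'$ are $\eps$-interleaved, or $M^\dagger$ and $M'^\dagger$ are, then some $\phi\in GL_k(W)$ satisfies $\phi\mathcal R(x)\subseteq\mathcal R'(x+\eps\one)$ for all $x$.
\end{lemma}

\begin{proof}
Both $M$ and $M'$ equal $W$ at $t\one$ for $0\le t<\Lambda$.
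So in the first case $\phi=f_0$ is an automorphism of $W$, and naturality along $0\le\gamma_v$ gives $\phi v\in\mathcal R'(\gamma_v+\eps\one)$.

In the second case no relation is present at a generator grade shifted by at most $2\eps\one$.
So the map from $M'^\dagger$ to $M^\dagger$ has the form $[v']\mapsto\sum_v\alpha_{vv'}[v]$, where the matrix $\alpha$ is invertible and $\alpha_{vv'}=0$ unless $\gamma'_{v'}\le\gamma_v+\eps\one$.
It carries relations to relations, and $\xi\mapsto\sum_v\xi(v)[v]$ is injective.
Hence there is an injective linear map $\phi^*\colon W^*\to W^*$ with $(\phi^*\xi)(v)=\sum_{v'}\alpha_{vv'}\xi(v')$ for all $\xi$ and $v$.
Its transpose satisfies $\phi v=\sum_{v'}\alpha_{vv'}v'\in\mathcal R'(\gamma_v+\eps\one)$.
\end{proof}

Let $U\subseteq GL_\ell(k')$ be the group of lower unitriangular matrices.
It is generated by the subgroups $U_j$, $1\le j<\ell$, whose elements send $a_j$ to $a_j+\lambda a_{j+1}$, $\lambda\in k'$, and fix the other basis vectors.
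Let $z\in U$ send $a_1$ to $a_1+a_\ell$ and fix the other basis vectors.
Write $U_{s,j}$ and $z_s$ for the copies of $U_j$ and $z$ in the $s$-th factor of $G=U^r$.
Let $Y$ be the box of all $y=(y_{s,j})_{s\le r,\,j\le\ell}$ with $y_{s,j}\in[j,j+2]$.

\begin{lemma}[Flags]\label{lem:flags}
Suppose that $\min(n,m)\ge\varrho$ and $\max(n,m)\ge(r+1)\varrho+1$.
Then there are modules $M_{g,y}\in\Mdnm$, for $g\in G$ and $y\in Y$, which form a set of finite diameter and satisfy:
\begin{enumerate}
\item[(a)] $\di(M_{g,y},M_{g,y'})\le\norm{y-y'}_\infty$;
\item[(b)] $M_{gx,y}\cong M_{g,y}$ if $x\in U_{s,j}$ and $y_{s,j+1}\le y_{s,j}$;
\item[(c)] $\di(M_{gz_s,y},M_{g,y})\ge\ell-3$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_\varrho$ be a $k$-basis of $W$, and put $v_0=v_1+\dots+v_\varrho$.
Define
\[
  c_a=\Lambda\,(1+a,\ 1+\varrho+r-a,\ 1,\dots,1),\qquad 0\le a\le\varrho+r.
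\]
The graded family of $(g,y)$ contains $v_a$ at grade $c_a$, for $0\le a\le\varrho$.
For each $s$ and $j$ it also contains a $k$-basis of the line $k'g_sa_j$, chosen independently of $y$, at grade $c_{\varrho+s}+y_{s,j}\one$.
It has $(r+1)\varrho+1$ members.
Let $M_{g,y}$ be its module $M$ if $n\le m$, and its module $M^\dagger$ otherwise.
These modules have the same eventual dimension, and their grades lie in a fixed bounded set.
So they form a set of finite diameter, by Lemma~\ref{lem:moving}.

Changing $y$ moves grades and keeps the matrix, which gives (a).
In (b), the new family arises from the old one by adding to some members linear combinations of members of no larger grade, and by changes of basis within one grade.
These are column operations for $M$ and row operations for $M^\dagger$ that respect the grades, so the module is unchanged.

For (c), note that $c_{a'}\le c_a+t\one$ with $0\le t<\Lambda$ forces $a'=a$.
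For such $t$ we therefore have
\[
  \mathcal R(c_a+t\one)=kv_a\quad(a\le\varrho),\qquad
  \mathcal R(c_{\varrho+s}+t\one)=\sum_{j:\,y_{s,j}\le t}k'g_sa_j .
\]
Suppose that the two modules in (c) are $\eps$-interleaved with $\eps<\ell-3$.
The map $\phi$ of Lemma~\ref{lem:families} preserves the lines $kv_0,\dots,kv_\varrho$, so it is a scalar.
Taking $t=3\ge y_{s,1}$ for the family of $(gz_s,y)$, we find that $g_s(a_1+a_\ell)$ lies in the sum of the lines $k'g_sa_j$ with $y_{s,j}\le3+\eps$.
This is impossible, since $y_{s,\ell}\ge\ell>3+\eps$.
\end{proof}

The next lemma is an instance of the method of angles between fixed subspaces~\cite{DJ,EJ,Kassabov}, with the squaring argument of~\cite{FNW}.
We include a proof, which covers infinite fields.

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $U$ act by linear isometries on a Hilbert space $\mathcal H$, and let $Q_j$ be the orthogonal projection whose kernel is the space of $U_j$-fixed vectors.
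Then $\norm{zv-v}^2\le16\sum_j\norm{Q_jv}^2$ for all $v\in\mathcal H$.
\end{lemma}

\begin{proof}
Put $c=8^{-1/2}$.
We claim that
\begin{equation}\label{eq:angle}
  Q_jQ_{j+1}+Q_{j+1}Q_j\ge-c\,(Q_j+Q_{j+1}).
\end{equation}
The groups $U_j$ and $U_{j+1}$ generate a Heisenberg group; let $Z$ be its centre.
This group preserves the space of $Z$-fixed vectors and its orthogonal complement $\mathcal H_0$.
On the former, $U_j$ and $U_{j+1}$ commute, hence so do the two projections, and~\eqref{eq:angle} holds.

Let $v\in\mathcal H_0$ be fixed by $U_j$, and let $1\ne x\in U_{j+1}$.
The conjugates of $x$ by $U_j$ fill the coset $xZ$, so $\langle xv,v\rangle=\langle xv',v\rangle$ for every $v'$ in the orbit $Zv$, and then for every $v'$ in its closed convex hull.
The element of least norm in this hull is $Z$-fixed and lies in $\mathcal H_0$, so it is $0$.
Thus $\langle xv,v\rangle=0$, and the translates of $v$ by distinct elements of $U_{j+1}$ are orthogonal.
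The average of eight of them has norm $c\norm v$, and has the same image as $v$ under $P'=1-Q_{j+1}$.
With $P=1-Q_j$, this shows $\norm{P'P}\le c$ on $\mathcal H_0$.
The inequality $\norm{P+P'}\le1+\norm{P'P}$ for orthogonal projections now gives $Q_j+Q_{j+1}\ge1-c$ on $\mathcal H_0$.
Hence $(Q_j+Q_{j+1})^2\ge(1-c)(Q_j+Q_{j+1})$ there, which is~\eqref{eq:angle}.

For $|i-j|\ge2$ the groups $U_i$ and $U_j$ commute, so $Q_iQ_j\ge0$.
Therefore $A=\sum_jQ_j$ satisfies $A^2\ge(1-2c)A\ge A/4$, and its spectrum misses $(0,1/4)$.
Its kernel consists of the $U$-fixed vectors.
So $\norm{zv-v}^2\le4\operatorname{dist}(v,\ker A)^2\le16\langle Av,v\rangle$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
$c_2(\Mdnm,\di)\ge\max\bigl\{\sqrt K,\ \tfrac1{400}\sqrt{n(m+1)}\bigr\}$.
\end{theorem}

\begin{proof}
Let $\Phi$ map $\Mdnm$ into a Hilbert space $H$, with $\di\le\norm{\Phi(\cdot)-\Phi(\cdot)}\le D\di$ on pairs at finite distance.
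On a cube of Lemma~\ref{lem:cubes} every partial derivative of $\Phi$ has norm at least $1$, so $D\ge\sqrt K$ by~\eqref{eq:energy}.
If $\mu=\min(n,m)<72$, then $n(m+1)\le72(n+m)\le36K$, and we are done.
Otherwise put $\ell=\lfloor\mu/9\rfloor$ and $r=\lfloor\max(n,m)/\mu\rfloor$.
Then $\varrho\le\mu/3$ and $(r+1)\varrho+1\le3r\varrho\le\max(n,m)$, so Lemma~\ref{lem:flags} applies.

We average over $G$, as in~\cite{AMM}.
The group $G$ is nilpotent, so it has a right-invariant mean.
The mean of $g\mapsto\langle\xi(g),\xi'(g)\rangle$ is a semi-inner product on bounded functions $\xi,\xi'\colon G\to H$.
Let $\mathcal H$ be the resulting Hilbert space, on which $G$ acts isometrically by right translation.
Let $f(y)\in\mathcal H$ be the class of $g\mapsto\Phi(M_{g,y})$.
By Lemma~\ref{lem:flags}, $f$ is $D$-Lipschitz on $(Y,\ell^\infty)$, the vector $f(y)$ is fixed by $U_{s,j}$ when $y_{s,j+1}\le y_{s,j}$, and $\norm{z_sf(y)-f(y)}\ge\ell-3$.
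With $Q_{s,j}$ the projection associated with $U_{s,j}$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:flagsum}
  r(\ell-3)^2\le16\sum_{s,j}\norm{Q_{s,j}f(y)}^2\qquad\text{for all }y\in Y.
\end{equation}

Fix all variables except $y_{s,j}$ and $y_{s,j+1}$, and regard $u=Q_{s,j}f$ as a function on a square of side $2$ with uniform probability.
It vanishes on the triangle $y_{s,j+1}\le y_{s,j}$, which has probability $1/8$.
So $\norm{\E u}^2\le8\,\E\norm{u-\E u}^2$.
The Poincar\'e inequality on this square has constant $4/\pi^2<4/9$, whence
\[
  \E\norm u^2\le9\,\E\norm{u-\E u}^2\le4\,\E\bigl(\norm{\partial_{s,j}f}^2+\norm{\partial_{s,j+1}f}^2\bigr).
\]
Average over the other variables and sum over $s$ and $j$.
By~\eqref{eq:energy}, the mean over $Y$ of the sum in~\eqref{eq:flagsum} is at most $8D^2$.
Thus $D\ge(\ell-3)\sqrt r/12$.
Finally $\ell-3\ge\mu/18$ and $r\ge\max(n,m)/(2\mu)$, so $D\ge\sqrt{nm}/306\ge\sqrt{n(m+1)}/400$.
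\end{proof}

\section{The bi-Lipschitz embedding}\label{sec:embedding}

The embedding is an orthogonal sum of two kinds of maps: one records isomorphism types on random grids, and the other records positions.
Random partitions are a standard source of Euclidean embeddings~\cite{Rao,KLMN}.
Here the law of the grid depends on the module, and each map is switched off wherever it is not needed.

Scales $u,w,R$ are powers of $2$, and a \emph{$u$-cell} is an interval $[ju,(j+1)u)$ with $j\in\Z$.
The sets $X_i(M)$ are unstable, since features of small persistence can appear anywhere.
We therefore work with two kinds of $1$-Lipschitz functions on $\mathcal P$.
For a bounded interval $I$, put
\[
  \zeta_{i,I}(M)=\inf\{\di(M,N): N\in\mathcal P,\ X_i(N)\text{ misses the interior of }I\}.
\]
This vanishes unless $X_i(M)$ meets the interior of $I$, and it is at most $|I|/2$ by Lemma~\ref{lem:moving}.
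Let $S_R$ be the set of $N\in\mathcal P$ such that all gaps of the sets $X_i(N)\cup\{0\}$ have length at least $R$, and put $\sigma_R(M)=\di(M,S_R)$.

\begin{lemma}[Few scales]\label{lem:few}
For $M\in\Mdnm$ and $\theta>0$, at most $2K/\theta$ scales $R$ satisfy $\sigma_R(M)>\theta R$.
\end{lemma}

\begin{proof}
The sets $X_i(M)\cup\{0\}$ have at most $K$ gaps in all.
Move each maximal run of points joined by gaps shorter than $R$ to one of its points, choosing $0$ if the run contains it.
The result lies in $S_R$, so $\sigma_R(M)$ is at most the total length of the gaps shorter than $R$.
A gap of length $t$ has $\sum_{R>t}t/R\le2$.
Hence $\sum_R\sigma_R(M)/R\le2K$.
\end{proof}

\subsection{Types on random grids}
Fix scales $u$ and $w=\kappa u$ with $\kappa\ge32$, and put $\eta=u/(16d)$.
We call the $w$-cells \emph{windows}.
A \emph{cut system} $\omega$ chooses a $u$-cell $\omega_{i,W}\subset W$ for every direction $i$ and every window $W$.
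Independent uniform choices make the set $\Omega$ of cut systems a probability space.
For $a\in\Z^d$, let $p_a\in\R^d$ have as its $i$-th coordinate the midpoint of the cell chosen for direction $i$ in the window $[a_iw,(a_i+1)w)$.
The \emph{type} $\tau_\omega(M)$ is the isomorphism class of the $\Z^d$-module
\[
  a\longmapsto\im M\bigl(p_a-\tfrac u4\one\le p_a+\tfrac u4\one\bigr).
\]
By~\eqref{eq:const}, it depends only on the choices in the finitely many windows that contain a coordinate of $M$.
We say that $\omega$ is \emph{admissible} for $M$ if $\zeta_{i,\omega_{i,W}}(M)<\eta$ for all $i$ and $W$.

\begin{lemma}[Types]\label{lem:types}
Let $M,N\in\mathcal P$.
\begin{enumerate}
\item[(a)] If $\tau_\omega(M)=\tau_\omega(N)$, then $\di(M,N)\le3w$.
\item[(b)] If $\omega$ is admissible for $M$ and $N$, and $\di(M,N)<u/16$, then $\tau_\omega(M)=\tau_\omega(N)$.
\end{enumerate}
\end{lemma}

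\begin{proof}
(a) The structure maps give a $u/4$-interleaving of $M$ with $\widetilde M(p)=\im M(p-\frac u4\one\le p+\frac u4\one)$.
The map $\pi(p)=p_a$, where $a_i=\lfloor p_i/w\rfloor$, preserves the order and moves points by at most $w$.
Equal types give $\widetilde M\circ\pi\cong\widetilde N\circ\pi$, so $\di(M,N)\le2w+u/2$.

(b) Fix $p=p_a$, and put $r_M(\alpha)=\Rk M(p-\alpha,p+\alpha)$ for $\alpha\in\R^d_{\ge0}$.
This function is nonincreasing in $\alpha$.
We first show that
\begin{equation}\label{eq:plateau}
  r_M(\tfrac u8\one)=r_M(\tfrac{3u}8\one).
\end{equation}
For each $i$, admissibility provides a module $M_i$ that is $\eta$-interleaved with $M$ and has no $i$-th coordinate in $(p_i-u/2,p_i+u/2)$.
So $r_{M_i}(\alpha)$ is independent of $\alpha_i\in[0,u/2)$.
Suppose that $\alpha\ge2\eta\one$ and $\alpha_i<u/2$, and let $\alpha'$ be $\alpha-2\eta\one$ with its $i$-th entry replaced by $u/2-2\eta$.
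Then~\eqref{eq:rank} gives
\[
  r_M(\alpha)\le r_{M_i}(\alpha-\eta\one)=r_{M_i}(\alpha'+\eta\one)\le r_M(\alpha').
\]
Start from $\alpha=2d\eta\one=\frac u8\one$ and apply this step for $i=1,\dots,d$ in turn.
At the end every entry is at least $u/2-2d\eta=3u/8$, which proves~\eqref{eq:plateau}.

Write $M_p(s,t)=\im M(p-s\one\le p+t\one)$.
For $s,t\in[u/8,3u/8]$ these spaces all have the same dimension, by~\eqref{eq:plateau}.
Decreasing $s$ gives an inclusion and increasing $t$ gives a surjection, so in this range all these maps are isomorphisms.
The same holds for $N$.
With $s=u/4$ and $\eps=u/16$, an $\eps$-interleaving induces maps
\[
  M_p(s,s)\longrightarrow N_p(s-\eps,s+\eps)\longrightarrow M_p(s-2\eps,s+2\eps)
\]
whose composite is an isomorphism.
So the first map is injective, and by symmetry its source and target have equal dimension.
Composing it with the inverse of $N_p(s,s)\to N_p(s-\eps,s+\eps)$ gives isomorphisms $M_p(s,s)\cong N_p(s,s)$, natural in $p=p_a$.
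\end{proof}

Let $L^2(W)$ be the space of functions on the $\kappa$ cells of $W$, each cell having mass $1/\kappa$.
For $M\in\Mdnm$ define
\[
  \psi^M_{i,W}(I)=\max\{0,\,1-\zeta_{i,I}(M)/\eta\},\qquad
  \beta_{u,w}(M)=\max_{i,W}\norm{1-\psi^M_{i,W}}_{L^2(W)}.
\]
The function $\beta_{u,w}$ is $1/\eta$-Lipschitz.
Since $\psi^M_{i,W}(I)=1$ unless $I$ meets $X_i(M)$,
\begin{equation}\label{eq:beta}
  \beta_{u,w}(M)^2\le\frac1\kappa\max_{i,W}\#\{u\text{-cells in }W\text{ that meet }X_i(M)\}\le\frac K\kappa .
\end{equation}
If $\beta_{u,w}(M)<3/4$, every $\psi^M_{i,W}$ has norm greater than $1/4$.
Let $\hat\psi^M_{i,W}$ be its normalization, and put
\[
  \Xi_{u,w}(M)(\omega)=\Bigl(\prod_{i,W}\hat\psi^M_{i,W}(\omega_{i,W})\Bigr)\,\mathbf e_{\tau_\omega(M)},
\]
where the $\mathbf e_\tau$ are orthonormal vectors indexed by the set $\mathcal T$ of types.
All but finitely many factors are identically $1$, and $\Xi_{u,w}(M)$ is a unit vector of $L^2(\Omega;\ell^2(\mathcal T))$.

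\begin{lemma}[One scale]\label{lem:onescale}
On the set $\{\beta_{u,w}<3/4\}$ we have $\Lip(\Xi_{u,w})\lesssim\eta^{-1}(1+\sqrt{K/\kappa})$.
Modules in this set at distance greater than $3w$ have orthogonal images.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{lem:types}(a).
Let $\delta=\di(M,N)$.
If $\delta\ge u/16$, the images are within $2\le2\delta/\eta$.
Otherwise, by Lemma~\ref{lem:types}(b), the two types agree at every $\omega$ where both products are nonzero.
By independence,
\[
  \langle\Xi_{u,w}(M),\Xi_{u,w}(N)\rangle=\prod_{i,W}\langle\hat\psi^M_{i,W},\hat\psi^N_{i,W}\rangle .
\]
The factors lie in $[0,1]$, and $1-\prod t_j\le\sum(1-t_j)$ for such numbers.
Hence
\[
  \norm{\Xi_{u,w}(M)-\Xi_{u,w}(N)}^2\le\sum_{i,W}\norm{\hat\psi^M_{i,W}-\hat\psi^N_{i,W}}^2\le64\sum_{i,W}\norm{\psi^M_{i,W}-\psi^N_{i,W}}^2 .
\]
The weights of $M$ and $N$ differ on at most $2K$ pairs $(i,I)$, and by at most $\delta/\eta$ on each.
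So the last sum is at most $(2K/\kappa)(\delta/\eta)^2$.
\end{proof}

\subsection{Selecting the scales}
Let $\phi^-$ equal $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$.
Let $\phi^+$ equal $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$.
Both are affine on the remaining interval.
Define cutoffs
\[
  \chi_{u,w}=\begin{cases}
  \phi^-(\beta_{u,w})\,\phi^+(\beta_{2u,w}),&\kappa\ge64,\\[2pt]
  \phi^-(\beta_{u,w})\,\phi^+\bigl(\sigma_{256w}/(2w)\bigr),&\kappa=32.
  \end{cases}
\]
Put $F_{u,w}=w\,\chi_{u,w}\,\Xi_{u,w}$, read as $0$ where $\chi_{u,w}=0$.
Since $\Lip(\chi_{u,w})\le8/\eta$ and $w/\eta=16d\kappa$, Lemma~\ref{lem:onescale} gives
\begin{equation}\label{eq:lipF}
  \Lip(F_{u,w})^2\lesssim d^2(\kappa^2+K\kappa).
\end{equation}
The following count lets us sum over all scales without a logarithmic loss.

\begin{lemma}[Total cost]\label{lem:cost}
For $M\in\Mdnm$, the sum of $\kappa=w/u$ over the pairs $(u,w)$ with $\chi_{u,w}(M)\ne0$ is $\lesssim K$.
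\end{lemma}

\begin{proof}
A pair with $\kappa=32$ requires $\sigma_{256w}(M)>w/2$, and by Lemma~\ref{lem:few} there are at most $1024K$ such pairs.

For the others, let $\nu(u)$ be the number of pairs $(i,I)$ such that the $u$-cell $I$ meets $X_i(M)$.
This is a nonincreasing function of $u$ with values in $[0,K]$.
If $\kappa\ge64$ and $\chi_{u,w}(M)\ne0$, then $\beta_{2u,w}(M)>1/4$.
By~\eqref{eq:beta}, some window contains more than $\kappa/32$ cells of length $2u$ that meet one $X_i(M)$.
That window contains only $\kappa/64$ cells of length $64u$.
In every other window and direction the count can only decrease as cells merge, so $\nu(2u)-\nu(64u)\ge\kappa/64$.
For fixed $u$ the values of $\kappa$ are distinct powers of $2$, so their sum is at most $128(\nu(2u)-\nu(64u))$.
The sum of these bounds over $u$ telescopes, and is at most $640K$.
\end{proof}

Positions are recorded by the maps
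\[
  G_R(M)=\phi^+\bigl(2\sigma_{4R}(M)/R\bigr)\,\bigl(\zeta_{i,J}(M)\bigr)_{i,J}\in\ell^2,
\]
where $J$ ranges over the intervals $(t-R/4,t+R/4)$ with $t\in\frac R8\Z$.
For $M\in\Mdnm$ the vector $(\zeta_{i,J}(M))$ has at most $4K$ nonzero entries, each at most $R/4$, and the cutoff is $8/R$-Lipschitz.
So
\begin{equation}\label{eq:lipG}
  \Lip(G_R)\le\sqrt{8K}+4\sqrt K\le7\sqrt K.
\end{equation}
Moreover $G_R(M)\ne0$ requires $\sigma_{4R}(M)>R/8$, which by Lemma~\ref{lem:few} happens for at most $64K$ scales $R$.

\begin{theorem}[Embedding]\label{thm:embedding}
The orthogonal sum $\Phi$ of all the maps $F_{u,w}$ and $G_R$ satisfies
\[
  \tfrac1{16}\,\di(M,N)\le\norm{\Phi(M)-\Phi(N)}\le C\,dK\,\di(M,N)
\]
for all $M,N\in\Mdnm$ at finite distance, with an absolute constant $C$.
\end{theorem}

\begin{proof}
Only finitely many components are nonzero at a given module.
By~\eqref{eq:lipF}, Lemma~\ref{lem:cost} and~\eqref{eq:lipG}, the sum of their squared Lipschitz constants is
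\[
  \lesssim d^2\Bigl(\bigl(\textstyle\sum\kappa\bigr)^2+K\sum\kappa\Bigr)+K^2\lesssim d^2K^2 .
\]
Only components that are nonzero at $M$ or at $N$ contribute to $\Phi(M)-\Phi(N)$, so the upper bound follows.
For the lower bound let $\delta=\di(M,N)>0$, and choose the scale $w$ with $8w\le\delta<16w$.

\emph{Separation by types.}
Suppose that $\chi_{u,w}$ equals $1$ at $M$ or at $N$ for some $u$.
The vectors $F_{u,w}(M)$ and $F_{u,w}(N)$ are orthogonal by Lemma~\ref{lem:onescale}, and one of them has norm $w$.
So their distance is at least $w>\delta/16$.

\emph{Separation by positions.}
Suppose that there is no such $u$.
By~\eqref{eq:beta}, $\beta_{u,w}(M)\le1/2$ for small $u$.
While $\kappa\ge64$, this inequality and $\chi_{u,w}(M)\ne1$ force $\beta_{2u,w}(M)<1/2$.
So the inequality persists up to $u=w/32$, where $\chi_{u,w}(M)\ne1$ forces $\sigma_{256w}(M)<w$.
The same holds for $N$.
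Choose $M_0,N_0\in S_{256w}$ within $w$ of $M$ and $N$ respectively.
Then $\delta_0=\di(M_0,N_0)$ satisfies $0<\delta-2w\le\delta_0<18w$.

There is a largest scale $R\ge256w$ with $M_0,N_0\in S_R$.
Otherwise all their coordinates would be $0$, and Lemma~\ref{lem:separated} would give $\delta_0=0$.
Say $M_0\notin S_{2R}$, so that two points of some $X_i(M_0)\cup\{0\}$ are at a distance in $[R,2R)$.
If $\di(M_0,M')<R/2$, then by Lemma~\ref{lem:pin} the set $X_i(M')\cup\{0\}$ has two distinct points less than $3R$ apart.
Hence $\sigma_{4R}(M_0)\ge R/2$.
Both $M$ and $N$ are within $17w\le R/4$ of $M_0$, so the cutoff in $G_R$ equals $1$ at both.

As $\delta_0<R/8$, Lemma~\ref{lem:separated} provides a direction $i$ and coordinates $x\in X_i(M_0)$, $x'\in X_i(N_0)$ with $|x-x'|=\delta_0$.
Choose $t\in\frac R8\Z$ with $0\le\min(x,x')-t<R/8$.
Then $x$ and $x'$ lie in the right half of $J=(t-R/4,t+R/4)$.
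The point $x$ is the only element of $X_i(M_0)$ in $J$, and
\[
  \zeta_{i,J}(M_0)=t+R/4-x .
\]
Indeed, moving $x$ to the right end of $J$ gives one inequality, and Lemma~\ref{lem:pin} gives the other.
In the same way $\zeta_{i,J}(N_0)=t+R/4-x'$.
Therefore
\[
  \norm{G_R(M)-G_R(N)}\ge|\zeta_{i,J}(M)-\zeta_{i,J}(N)|\ge\delta_0-2w\ge\delta-4w\ge\delta/2.\qedhere
\]
\end{proof}

\begin{remark}[One parameter]
This section does not use $d\ge2$.
For $d=1$ the interleaving and bottleneck distances agree~\cite{Lesnick}, so the diagrams with at most $n$ points have Euclidean distortion $O(n)$ under the bottleneck distance.
Under the $2$-Wasserstein distance this gives $O(n^{3/2})$, where the bound of~\cite[Thm.~1.1]{BG} is $O(n^{9/2})$.
\end{remark}

\section{The matching distance}\label{sec:matching}

A rank distance can vanish on modules that are far apart for $\di$.
Vipond showed that $\dM$ and $\di$ are nevertheless comparable near a fixed module~\cite{VipondLocal}.
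We need a comparison that is uniform on each of finitely many sets.
It rests on a version of Lemma~\ref{lem:pin} for landscapes, and on the observation of~\cite[Lemma~9.1]{MMV} that a grid carries only finitely many rank invariants.

\begin{lemma}[Landscapes pin coordinates]\label{lem:landscape}
Let $M,N\in\mathcal P$, with $M$ being $R$-separated, and let $\dD(M,N)<\eps<R/7$.
Then each $x\in X_i(M)$ is within $6\eps$ of $X_i(N)$.
\end{lemma}

\begin{proof}
Let $p\in\Gamma(M)$ be a witness for $x$, with non-invertible map $s\colon A=M(p-\eps e_i)\to B=M(p)$.
Put $q_t=p+3\eps(\one-e_i)+te_i$ and $r_M(t,a)=\Rk M(q_t-a\one,q_t+a\one)$.
By~\eqref{eq:const},
\[
  r_M(-4\eps,3\eps)=\dim A,\qquad r_M(4\eps,3\eps)=\dim B,\qquad r_M(0,\eps)=\operatorname{rank}s .
\]
If $X_i(N)$ misses $[x-6\eps,x+6\eps]$, then $r_N(t,2\eps)$ is constant for $|t|\le4\eps$.
Using~\eqref{eq:rank} along diagonal lines,
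\[
  r_M(\pm4\eps,3\eps)\le r_N(\pm4\eps,2\eps)=r_N(0,2\eps)\le r_M(0,\eps).
\]
So the rank of $s$ equals both $\dim A$ and $\dim B$, a contradiction.
\end{proof}

\begin{proposition}[Finitely many pieces]\label{prop:pieces}
There are subsets $P_1,\dots,P_T$ of $\Mdnm$, with $T$ bounded in terms of $d,n,m$, such that every module of $\Mdnm$ has the rank invariant of a module in some $P_j$, and $\di\le(40K)^{2K+1}\dD$ on each $P_j$.
\end{proposition}

\begin{proof}
The \emph{rank type} of $M$ consists of the numbers $|X_i(M)|$ and the restriction of $\Rk M$ to $\Gamma(M)$, with the grid indexed in increasing order.
Ranks are at most $n$, so the number of rank types is bounded in terms of $d,n,m$.
Choose one module $V\in\Mdnm$ of each rank type.
If $M$ has the rank type of $V$, and $h_i\colon X_i(V)\to X_i(M)$ are the increasing bijections, then $\Rk h_*V=\Rk M$ by~\eqref{eq:const} and Lemma~\ref{lem:moving}.

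Now fix $V$ and a linear order on the set of gaps of all the $X_i(V)$ together.
Define a piece $P$ to consist of the modules $h_*V$, with each $h_i$ strictly increasing, whose gap lengths are nondecreasing along this order.
These finitely many pieces contain every rank invariant.

Let $M,N\in P$ with $\dD(M,N)<\eps$, and put $\lambda=40K$.
The two modules have at most $2K$ gaps in all.
So for some $s\in\{\eps,\lambda\eps,\dots,\lambda^{2K}\eps\}$ no gap length lies in $[s,\lambda s)$.
In each module, move every maximal run of coordinates joined by gaps shorter than $s$ to its least point.
This gives $\lambda s$-separated modules $M_0$ and $N_0$ within $Ks$ of $M$ and $N$ for $\di$, and $\dD(M_0,N_0)<3Ks$.
By Lemma~\ref{lem:landscape} in both directions, $|X_i(M_0)|=|X_i(N_0)|$, and the increasing bijection between these sets moves points by at most $18Ks$.

The gaps collapsed in $M$ and those collapsed in $N$ are initial segments of the same linear order, so one set contains the other.
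Say that $N$ has the larger set.
Then $N_0\cong\theta_*M_0$ for some nondecreasing maps $\theta_i$.
We have $X_i(N_0)\subseteq\theta_i(X_i(M_0))$, and the sets $X_i(N_0)$ and $X_i(M_0)$ have equal size.
So $\theta_i$ restricts to the increasing bijection between them, and $\di(M_0,N_0)\le18Ks$ by Lemma~\ref{lem:moving}.
Hence $\di(M,N)\le20Ks\le\lambda^{2K+1}\eps$.
\end{proof}

\begin{theorem}[Rank distances]\label{thm:matching}
For every rank distance $\rho$, the metric quotient of $(\Mdnm,\rho)$ has asymptotic dimension and Assouad--Nagata dimension $d(n+m)$.
Its Euclidean distortion is bounded by a function of $d,n,m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pieces}, the quotient is a union of $T$ subsets, each bi-Lipschitz equivalent to a subset of $(\Mdnm,\di)$.
It has at most $n+1$ classes at finite distance, since $\rho\le\di$.
In each class, Theorem~\ref{thm:control} and (U1) bound the Assouad--Nagata dimension by $K$, and Theorem~\ref{thm:embedding} and (U2) bound the distortion.

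For the lower bound take two modules $M,N$ in the cube of Lemma~\ref{lem:cubes}, and let $\dD(M,N)<\eps<9L/7$.
By Lemma~\ref{lem:landscape}, each coordinate of $M$ is within $6\eps<9L$ of a coordinate of $N$, which can only be the corresponding one.
So $\di/6\le\dD\le\rho\le\di$ on the cube, for every $L$.
By (L) the asymptotic dimension is at least $K$, and it is at most the Assouad--Nagata dimension.
\end{proof}

\section{Discussion}\label{sec:disc}

For a fixed number of parameters, the interleaving distance on presentations of size $N$ is Euclidean up to a factor of order $N$, and no better.
Over a countable field the space is separable, so the target can be taken to be $\ell^2$.
Over an uncountable field a nonseparable target cannot in general be avoided, even for a coarse embedding~\cite[Rem.~5.4]{MMV}.

Our bounds leave three gaps.
First, when $n$ and $m$ have different orders, the distortion lies between multiples of $\sqrt{n(m+1)}$ and $n+m$, and we have not been able to decide whether the lower bound is the true order.
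The dependence on $d$ is likewise undetermined.
Second, the two bounds on the control in Theorem~\ref{thm:control} differ by a factor of order $\log K$.
Third, the distortion bound for rank distances passes through the union theorem and is very large.
We do not know whether it can be made polynomial for the matching distance.

\begin{thebibliography}{99}

\bibitem{AMM} I.~Aharoni, B.~Maurey and B.~S.~Mityagin, \emph{Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces}, Israel J. Math. 52 (1985).

\bibitem{BG} D.~Bate and A.~L.~Garc\'ia Pulido, \emph{Bi-Lipschitz embeddings of the space of unordered $m$-tuples with a partial transportation metric}, arXiv:2212.01280.

\bibitem{Bourgain} J.~Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. 56 (1986).

\bibitem{Cerri} A.~Cerri, B.~Di Fabio, M.~Ferri, P.~Frosini and C.~Landi, \emph{Betti numbers in multidimensional persistent homology are stable functions}, Math. Methods Appl. Sci. 36 (2013).

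\bibitem{DJ} J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992).

\bibitem{Kassabov} M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011).

\bibitem{KLMN} R.~Krauthgamer, J.~R.~Lee, M.~Mendel and A.~Naor, \emph{Measured descent: a new embedding method for finite metrics}, Geom. Funct. Anal. 15 (2005).

\bibitem{Landi} C.~Landi, \emph{The rank invariant stability via interleavings}, in Research in Computational Topology, Springer, 2018.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005).

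\bibitem{Lesnick} M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. 15 (2015).

\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica 15 (1995).

\bibitem{MMV} S.~Majhi, A.~Mitra and \v{Z}.~Virk, \emph{Asymptotic dimension of persistence modules of bounded presentation}, arXiv:2611.16965.

\bibitem{MMV2} S.~Majhi, A.~Mitra and \v{Z}.~Virk, \emph{Coarse embeddings beyond doubling: persistence diagrams and multiparameter modules}, arXiv:2611.12866.

\bibitem{MM} K.~Makarychev and Y.~Makarychev, \emph{A union of Euclidean metric spaces is Euclidean}, Discrete Anal. (2016), arXiv:1602.08426.

\bibitem{MV} A.~Mitra and \v{Z}.~Virk, \emph{The space of persistence diagrams on $n$ points coarsely embeds into Hilbert space}, Proc. Amer. Math. Soc. 149 (2021); corrigendum, 2024.

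\bibitem{Patel} A.~Patel, \emph{Generalized persistence diagrams}, J. Appl. Comput. Topol. 1 (2018).

\bibitem{Puuska} V.~Puuska, \emph{Erosion distance for generalized persistence modules}, Homology Homotopy Appl. 22 (2020).

\bibitem{Rao} S.~Rao, \emph{Small distortion and volume preserving embeddings for planar and Euclidean metrics}, Proc. 15th Symposium on Computational Geometry, 1999.

\bibitem{VW} J.~Vander Woude, P.~Dixon, A.~Pavan, J.~Radcliffe and N.~V.~Vinodchandran, \emph{Geometry of rounding} and its sequel, preprints, 2022--2023.

\bibitem{Vipond} O.~Vipond, \emph{Multiparameter persistence landscapes}, J. Mach. Learn. Res. 21 (2020).

\bibitem{VipondLocal} O.~Vipond, \emph{Local equivalence of metrics for multiparameter persistence modules}, arXiv:2004.11926.

\end{thebibliography}

\end{document}
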